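\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\nopagebreak\bigskip\nopagebreak}
\title{Sonic Scaling of Superconducting String Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cosmic strings with a current $J$ above a critical value $J_c$ are believed to reach a plasma--scaling solution, with velocity $v\sim(J_c/J)^{1/2}$ and density $\rho_s/\rho\sim(J/J_c)G\mu$. This rests on an estimated drag force linear in $v$. We solve for the flow of a collisional radiation plasma around the string magnetocylinder. For every current and every $v\le1/16$ we construct an exact steady flow of the ideal fluid that exerts no drag. At small $v$ we prove it linearly stable to irrotational perturbations. Provided the flow stays attached, the remaining viscous drag is independent of $J$, and the velocity-dependent one-scale model gives the late-time bound $\rho_s/\rho<10^4G\mu$ for any current. Friction still dominates, but it holds the strings at a universal fraction of the sound speed, which we estimate as $v\approx0.2$. We give the range of temperatures where this applies and the consequences for nucleosynthesis and baryogenesis.
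\end{abstract}

\heading{1. Introduction}

Cosmic strings can support large persistent currents, as was discovered by Witten \cite{witten}. In a plasma, the magnetic field of such a string clears a cavity around the core, the magnetocylinder, which resists the motion of the string \cite{cfsv}. Dimopoulos and Davis \cite{dd1} argued that above a critical current this friction keeps pace with the expansion. The network then reaches plasma--scaling, and the stronger the current, the slower and denser it is. They worked out the resulting cosmology in \cite{dd2}.

Later studies have mostly asked how large the current can be. Martins and Shellard \cite{ms1} found small currents in the absence of a charging mechanism. Carter {\em et al.} \cite{cbds} included the dissipation of the current and found that friction domination can still be much prolonged. Current-induced drag has since been applied to axion strings \cite{fmmt,hnxy}, and one-scale models with evolving charge and current have been developed \cite{cvos,bm}. Where this literature includes the plasma force, it takes it from an order of magnitude estimate. To our knowledge the subsonic flow of the radiation plasma around the string has not been calculated.

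In this letter we carry out that calculation and rederive the scaling solution from it. We keep the empty, impenetrable magnetocylinder of \cite{dd1,dd2}. We first obtain an exact formula for the force. We then construct flows without drag and examine their stability. Afterwards we bound the density of the network, uniformly in the current, and discuss the cosmological implications.

The force formula, the flows and the stability result are exact within this model. The network bound is exact within the one-scale equations, given a stated condition on the drag. That the real plasma meets this condition is a physical assumption, whose support we describe in Sections 4 and 6. We set $\hbar=c=1$ and use Gaussian electromagnetic units, with $G=m_P^{-2}$.

\heading{2. Friction on the magnetocylinder}

The force per unit length adopted in \cite{dd1,dd2,cbds} is
\begin{equation}
f\sim J\sqrt{\rho}\,v, \label{old}
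\end{equation}
where $\rho$ is the plasma energy density. For a string of mass per unit length $\mu$ it exceeds Hubble damping when $J\gg J_c\equiv\sqrt G\mu$.

The force can be found exactly in terms of the plasma pressure $p$ on the boundary. Work in the rest frame of a straight string, with complex transverse coordinate $z$ and the string at $z=0$. Let $z(\zeta)$ map the unit disc conformally onto the cavity, with $z(0)=0$ and $z'(0)=a>0$. The boundary is a field line, so the vector potential is $-2J\ln|\zeta|$. The pressure balance $B^2/8\pi=p$ then reads
\begin{equation}
|z'(e^{i\theta})|=J/\sqrt{2\pi p}. \label{bal}
\end{equation}
Conformal maps were used for the cavity in a stream of free particles by Hurley \cite{hurley}. For a string at rest the cavity is a disc of radius
\begin{equation}
r_s=J/\sqrt{2\pi p_\infty}=4\sqrt G\,Jt, \label{rs}
\end{equation}
where we used the ambient pressure $p_\infty=\rho/3$ and $\rho=3/(32\pi Gt^2)$.

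Let $\langle\cdot\rangle$ denote the average over $\theta$. The outward normal times the line element is $\zeta z'd\theta$. The force $F=F_1+iF_2$, which the Maxwell stress transmits to the string, therefore satisfies
\[
\bar F=-J^2\langle e^{-i\theta}/z'\rangle=J^2z''(0)/a^2 .
\]
The first two Taylor coefficients of $\ln z'$ are $\ln a=\langle\ln|z'|\rangle$ and $z''(0)/a=2\langle e^{-i\theta}\ln|z'|\rangle$. With (\ref{bal}) we obtain
\begin{equation}
F=-J\sqrt{2\pi p_m}\,\langle e^{i\theta}\ln p\rangle,\qquad
|F|\le J\sqrt{\frac{2p_m}{\pi}}\,\ln\frac{p_{\max}}{p_{\min}}, \label{force}
\end{equation}
where $p_m=\exp\langle\ln p\rangle$. The inequality follows on subtracting the mid-range value of $\ln p$ and using $\langle|\cos\theta|\rangle=2/\pi$.

Thus (\ref{old}) requires a pressure contrast of first order in $v$. Free-streaming massless particles provide one. Specular reflection gives $p\simeq p_\infty(1-3v\cos\theta)$, and so $f=\sqrt{3\pi/2}\,J\sqrt\rho\,v$.

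However, at temperature $T$ we have $r_s\sim J/T^2$, whereas the mean free path is $\ell\sim1/T$, apart from coupling constants. For $T\ll J$ the plasma therefore flows around the cavity as a fluid. Since the sound speed is $1/\sqrt3$, the slow strings of plasma--scaling are highly subsonic. The pressure contrast is then only of order $v^2$. We show next that even this term gives no force.

\heading{3. Motion without drag}

An incompressible flow past a magnetic cavity was considered, for liquid metals, by Hassam {\em et al.} \cite{hassam}. Here the fluid is relativistic and compressible, and its compression is of the same order as the deformation of the cavity. We treat both to all orders.

An irrotational flow of radiation has $Tu_\mu=\partial_\mu\Phi$, and its equations of motion reduce to the conservation of entropy. In a steady state $\Phi=T_0(\phi-t)$. The three-velocity is ${\bf q}=\nabla\phi$, and $T^2=T_0^2(1-q^2)$. Hence
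\begin{equation}
\nabla\cdot[(1-q^2){\bf q}]=0,\qquad p=p_0(1-q^2)^2, \label{flow}
\end{equation}
with $p_0=p_\infty/(1-v^2)^2$. The same flow equation describes a superfluid passing a disc \cite{fpr}. We need a solution with ${\bf q}\to(v,0)$ at infinity, tangent to an unknown boundary on which (\ref{bal}) holds.

Introduce a stream function by $\nabla\psi=(1-q^2)(-q_2,q_1)$, and put
\[
W=\phi+i\psi,\qquad Q=q_1-iq_2,\qquad N=\tfrac12|Q|^2Q .
\]
The flow equation and the tangency condition become
\begin{equation}
W_z=Q-N,\qquad W_{\bar z}=\bar N,\qquad {\rm Im}\,W=0\ \mbox{on the boundary}. \label{cplx}
\end{equation}
These are invariant under a rescaling of lengths, so we set $a=1$ and restore $a$ at the end.

Write the map of the cavity as $z=\zeta+P(\zeta)$, with $P(0)=0$. Extend it to $|\zeta|\ge1$ by $z=\zeta+P(1/\bar\zeta)$. There $z_\zeta=1$ and
\begin{equation}
z_{\bar\zeta}=m\equiv-\bar\zeta^{-2}P'(1/\bar\zeta). \label{m}
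\end{equation}
Pressure balance requires $|1+P'|\propto(1-|Q|^2)^{-1}$ on the unit circle. It is satisfied by
\begin{equation}
P'=\exp\Big(2\sum_{l>0}A_l\zeta^l\Big)-1,\qquad
-\ln(1-|Q|^2)\big|_{|\zeta|=1}=\sum_lA_le^{il\theta}. \label{P}
\end{equation}
By the chain rule, (\ref{cplx}) is equivalent, for $|m|<1$, to
\begin{equation}
W_\zeta=Q-N+\bar m\bar N,\qquad W_{\bar\zeta}=Y\equiv m(Q-N)+\bar N. \label{chain}
\end{equation}

We solve these equations among functions of $\zeta=re^{i\theta}$, $r\ge1$, of the form
\[
Q=Q_\infty+\sum_{l\ {\rm even}}Q_l(r)e^{il\theta},\qquad
\|Q\|=|Q_\infty|+\sum_l[Q_l]<\infty .
\]
Here $Q_\infty$ is real, the $Q_l$ are real and continuous, and $[Q_l]=\sup_r r|Q_l(r)|$. This space is complete. Its norm is submultiplicative, is invariant under conjugation, and bounds $\sup|Q|$. For $Q$ in the space with $\|Q\|<1$, the $A_l=A_{-l}$ are real and vanish for odd $l$. Thus $N$, $m$ and $Y$ also belong to it.

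First regard $Y$ as given. For real $\beta$ set
\[
W=\beta(\zeta+\zeta^{-1})+Y_\infty(\bar\zeta-\zeta^{-1})+\sum_{j\ {\rm odd}}W_j(r)e^{ij\theta},
\]
where, for $j>0$,
\[
W_j=-2r^j\int_r^\infty Y_{j+1}s^{-j}ds,\qquad
W_{-j}=r^{-j}\Big(W_j(1)+2\int_1^rY_{1-j}s^jds\Big).
\]
For either sign of $j$ we have $W_j'-jW_j/r=2Y_{j+1}$, so $W_{\bar\zeta}=Y$. Also ${\rm Im}\,W=0$ at $r=1$, because $W_{-j}(1)=W_j(1)$. The other derivative is $W_\zeta=\beta(1-\zeta^{-2})+SY$, where
\[
SY=Y_\infty\zeta^{-2}+\sum_{j\ {\rm odd}}\Big(Y_{j+1}+\frac{jW_j}{r}\Big)e^{i(j-1)\theta}.
\]
Inserting $|Y_l(s)|\le[Y_l]/s$ in the integrals gives, for $j>0$,
\[
j|W_j|\le2[Y_{j+1}],\qquad j|W_{-j}|\le2[Y_{j+1}]+2[Y_{1-j}].
\]
Each $[Y_l]$ is thus counted at most five times, and $\|SY\|\le5\|Y\|$. The differentiated series converge uniformly, so $W$ is $C^1$ up to the boundary.

What remains of (\ref{chain}) is the fixed point equation
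\begin{equation}
Q=\beta(1-\zeta^{-2})+N-\bar m\bar N+SY,\qquad \beta=v-\tfrac12v^3. \label{fix}
\end{equation}
Suppose $\|Q\|\le x<1$. Then $\sum_l|A_l|\le-\ln(1-x^2)$. By (\ref{P}), the moduli of the Taylor coefficients of $P'$ sum to at most $x^2/(1-x^2)$. Consequently
\[
\|m\|\le\frac{x^2}{1-x^2},\qquad
\|N-\bar m\bar N\|\le\frac{x^3}{2(1-x^2)},\qquad
\|Y\|\le\frac{3x^3}{2(1-x^2)} .
\]
The right hand side of (\ref{fix}) therefore has norm at most $2\beta+M(x)$, where
\begin{equation}
M(x)=\frac{8x^3}{1-x^2}.
\end{equation}
Its nonlinear part is a series of real multilinear maps of $Q$, bounded term by term by the series of $M$. Its Lipschitz constant on the ball is hence at most $M'(x)$. For $x=1/6$ and $0\le v\le1/16$,
\[
2\beta+M\le\frac18+\frac4{105}<\frac16,\qquad M'=\frac{856}{1225}<1 .
\]
By the contraction principle, (\ref{fix}) has exactly one solution with $\|Q\|\le1/6$.

This solves the physical problem. Since $|P'|\le1/35$, the difference $z-\zeta$ has Lipschitz constant at most $1/35$ on the whole plane. The map is thus one-to-one and onto, and the cavity has a simple $C^1$ boundary. At infinity (\ref{fix}) gives $Q_\infty-Q_\infty^3/2=\beta$, whose only root with $|Q_\infty|\le1/6$ is $v$. Equation (\ref{bal}) holds on choosing $a=Je^{A_0}/\sqrt{2\pi p_0}$. Finally, $P'$ is even, so $z''(0)=0$ and $F=0$.

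We conclude that {\em for every $J>0$ and every $v\le1/16$ there is a steady, everywhere subsonic flow of the ideal radiation fluid past the magnetocylinder which exerts no force on the string.} This is d'Alembert's classical result for a rigid body, now with a boundary whose shape is fixed by the magnetic pressure.

At lowest order $Q=v(1-\zeta^{-2})$, so that $A_0=2v^2$ and $P'=-2v^2\zeta^2$. The boundary is
\begin{equation}
|z|=r_s\big[1+v^2-\tfrac23v^2\cos2\theta+O(v^4)\big]. \label{shape}
\end{equation}
It is slightly flattened along the direction of motion and has no tail.

\heading{4. Stability and the velocity barrier}

Around a solid cylinder the flow without drag is not realised, because it separates. The magnetocylinder might in addition suffer a shear instability. We take the second question first, by an energy argument of the type used in magnetohydrodynamics \cite{bfkk}.

Hold the core fixed and treat it as a thin perfect conductor. Choose units with $T_0=1$ and $4p_0=1$, and absorb $\sqrt{4\pi}$ into the fields. With $n=1-q^2$, the boundary field is then $B=n/\sqrt2$. Let $s$ be arc length around the cavity, $q$ the signed velocity along it, $\nu$ the outward normal and $\kappa$ the curvature.

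Consider three-dimensional perturbations of finite energy. They consist of a change $\chi$ in $\Phi$, a normal displacement $h$ of the boundary, and vacuum fields ${\bf e},{\bf b}$. With $D=\partial_t+{\bf q}\cdot\nabla$, the linearised flow equation is
\[
\partial_t(n\chi_t+2D\chi)=\nabla\cdot(n\nabla\chi-2{\bf q}D\chi).
\]
On the boundary,
\begin{align*}
n\chi_\nu&=nh_t+\partial_s(nqh),& nD\chi&=\sigma h-{\bf B}\cdot{\bf b},\\
b_\nu&=\partial_s(Bh),& {\bf e}_{\rm tan}&=-h_t\,\nu\times{\bf B},
\end{align*}
where $\sigma=\partial_\nu(p-B^2/2)=\kappa(nq^2+B^2)$. The bulk energies are
\[
E_f=\tfrac12\int\big[(n+2)\chi_t^2+n|\nabla\chi|^2-2({\bf q}\cdot\nabla\chi)^2\big],\qquad
E_v=\tfrac12\int({\bf e}^2+{\bf b}^2).
\]
They obey $\dot E_v=-\oint h_t{\bf B}\cdot{\bf b}$ and
\[
\dot E_f=-\oint n\chi_\nu\chi_t=-\oint h_t(\sigma h-{\bf B}\cdot{\bf b})+\frac d{dt}\oint nqh\chi_s .
\]
Therefore the following quantity is conserved:
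\begin{equation}
E=E_f+E_v+\tfrac12\oint\sigma h^2-\oint nqh\chi_s . \label{E}
\end{equation}

For small $v$ the contraction of Section 3 also works with weights $2^{|l|}$ in the norm, since $S$ and (\ref{m}) raise $|l|$ by at most two. The boundary is then analytic and close to a circle, and $q$ and its derivatives along it are $O(v)$. In particular $\sigma$ is bounded below by a positive constant, and the first three terms of (\ref{E}) are positive.

Since $nq=\sqrt2\,qB$, integration by parts turns the last term into
\[
\sqrt2\oint\tilde\chi\,(qb_\nu+q_sBh),
\]
where $\tilde\chi$ is $\chi$ minus its mean around the cross-section. In a collar of the boundary, the Poincar\'e and trace inequalities give $\|\tilde\chi\|_{H^{1/2}}\le C\|\nabla\chi\|_2$. Since $\nabla\cdot{\bf b}=0$, they also give $\|b_\nu\|_{H^{-1/2}}\le C\|{\bf b}\|_2$. The last term of (\ref{E}) is thus at most $C'v\|\nabla\chi\|_2(\|{\bf b}\|_2+\|h\|_2)$, and $E$ is positive definite for small $v$.

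Hence {\em below a velocity independent of $J$ and $T$, the flow is linearly stable to all irrotational perturbations with the core fixed.} We have not evaluated this velocity.

We turn to separation. The magnetic stress is normal to the boundary, so the plasma slips freely, as a liquid does on a gas bubble. Only a weak vorticity, of order $v/r_s$, is then generated. At large Reynolds number the drag follows from the dissipation in the potential flow, a method due to Levich \cite{batchelor}. In the plasma frame, at small $v$, the squared speed is $v^2r_s^4/r^4$. For shear viscosity $\eta$ the dissipation is $-\eta\oint\partial_r(v^2r_s^4/r^4)\,ds=8\pi\eta v^2$, and so
\begin{equation}
f_{\rm visc}=8\pi\eta v . \label{visc}
\end{equation}
The current has dropped out.

Equation (\ref{visc}) assumes that the flow stays attached, which we do not prove. The assumption is supported by the simulations of Legendre, Lauga and Magnaudet \cite{llm}. For a shear-free circular cylinder they find a steady, unseparated wake up to the largest Reynolds number studied, $800$. Their drag at that value is within $2\%$ of (\ref{visc}).

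The absence of drag cannot persist at all velocities. The ideal problem has no dimensionless parameter except $v$, so its drag has the form
\begin{equation}
f=J\sqrt\rho\;g(v). \label{g}
\end{equation}
Above the sound speed a bow shock forms \cite{cfsv} and $g$ is positive. Thus the drag switches on at a universal barrier between $1/16$ and $1/\sqrt3$.

We can estimate its position. In the local plasma frame, the linear equations above give short surface waves whose speed $c_w$ obeys $2c_w^2=\sqrt{(1-c_w^2)(1-3c_w^2)}$. Hence $c_w^2=\sqrt5-2$ and $c_w\simeq0.486$. The greatest flow speed on the boundary is
\[
q_{\max}=2v+\tfrac73v^3+\tfrac43v^3+O(v^5).
\]
The second term is the Janzen--Rayleigh correction $\frac76{\cal M}^2v$ \cite{rayleigh}, with ${\cal M}^2=2v^2$ for (\ref{flow}). The third comes from the axis ratio $1+\frac43v^2$ in (\ref{shape}). We expect waves to steepen and dissipate once $q_{\max}$ reaches $c_w$, which suggests a barrier at
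\begin{equation}
v_*\approx0.2 . \label{vstar}
\end{equation}
The bounds of the next section do not use this estimate.

\heading{5. The sonic--scaling solution}

The order of magnitude treatment of the network in \cite{dd1,dd2} can be made quantitative with the velocity-dependent one-scale model \cite{vos}. Now $v$ is the rms velocity and $R=\xi t$ is the inter-string distance, so that
\begin{equation}
\frac{\rho_s}{\rho}=\frac{32\pi}{3}\frac{G\mu}{\xi^2}. \label{dens}
\end{equation}
As usual in this model, the drag is evaluated at the rms velocity. As in \cite{dd1}, we neglect the effect of the current on the tension. Let $\Gamma=ft/\mu\ge0$, and let a prime denote $d/d\ln t$. In the radiation era
\begin{equation}
2\xi'=-\xi(1-v^2)+\xi v\Gamma+cv,\qquad
v'=(1-v^2)\Big(\frac k\xi-v-\Gamma\Big). \label{vos}
\end{equation}
We use the values given in \cite{vos},
\[
c=0.23,\qquad k(v)=\frac{2\sqrt2}{\pi}\,\frac{1-8v^6}{1+8v^6}.
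\]
Any scaling solution satisfies
\begin{equation}
\xi=(k+c)v,\qquad v(v+\Gamma)=\frac k{k+c}. \label{fp}
\end{equation}
The force (\ref{g}) corresponds to $\Gamma=\Lambda g(v)$, where
\[
\Lambda=\sqrt{\frac3{32\pi}}\,\frac J{J_c}.
\]
For the linear law $g=v$ and large $\Lambda$, we recover plasma--scaling:
\begin{equation}
v\simeq0.9\Lambda^{-1/2},\qquad \xi\simeq\Lambda^{-1/2},\qquad \rho_s/\rho\simeq33\Lambda G\mu . \label{ps}
\end{equation}

Sections 3 and 4 lead us to assume instead that, from some time $t_1$ onwards,
\begin{equation}
\Gamma(v,t)\le\tfrac1{20}\quad\mbox{for }v\le v_1,\qquad\mbox{where }\tfrac1{16}\le v_1\le\tfrac1{\sqrt3}. \label{hyp}
\end{equation}
This leaves room for the viscous term $8\pi\eta vt/\mu$, which decreases in proportion to $T$. Above $v_1$ the drag may be arbitrarily large, and the current may have any time dependence.

The drag can be eliminated from one equation. Put $y=\xi(1-v^2)^{-1/4}$. Then (\ref{vos}) gives
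\begin{equation}
2y'+y=U(v)\equiv(k+c)\,v\,(1-v^2)^{-1/4}. \label{y}
\end{equation}
The function $k$ decreases from $0.9003$, with $k(1/4)>0.896$, $0.488<k(1/\sqrt3)<0.489$ and $k(1/\sqrt2)=0$. Splitting the range of $v$ at $1/4$ and $1/\sqrt3$, and bounding each factor of $U$ at an end point, we find
\begin{equation}
U<0.73\ \ \mbox{on }[0,1/\sqrt2],\qquad U>0.07\ \ \mbox{on }[1/16,1/\sqrt2]. \label{U}
\end{equation}

Start at $t_1$ with $0\le v\le1/\sqrt2$ and $0<y\le3/4$. This allows an arbitrarily dense network. The region is invariant, since $y'<0$ at $y=3/4$, $v'<0$ at $v=1/\sqrt2$ and $v'>0$ at $v=0$. Within it $\xi\le3/4$, and so (\ref{hyp}) gives
\begin{align*}
v'&\ge\tfrac{255}{256}\big(1.2-\tfrac1{16}-\tfrac1{20}\big)>1&&\mbox{for }v\le\tfrac1{16},\\
v'&\ge\tfrac23\,(0.650-0.578-0.05)>0.01&&\mbox{for }v\le v_1 .
\end{align*}
Thus $v\ge1/16$ at all times after $t_2=e^{1/16}t_1$, and eventually $v\ge v_1$.

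Integrating (\ref{y}) from $t_2$ and using (\ref{U}) gives $y\ge0.07[1-(t_2/t)^{1/2}]$. Since $\xi^2\ge y^2/\sqrt2$, equation (\ref{dens}) yields our main result. {\em While (\ref{hyp}) holds, whatever the current, the network satisfies for $t>t_2$}
\begin{equation}
v\ge\frac1{16},\qquad
\frac{\rho_s}{\rho}\le\frac{9.7\times10^3\,G\mu}{[1-(t_2/t)^{1/2}]^2}. \label{main}
\end{equation}
In contrast to (\ref{ps}), this does not grow with $J/J_c$. A smaller universal value of $v_1$ would change only the constants.

The velocity is also bounded from above. Suppose that $\Gamma\ge\Lambda_0g(v)$, with $g$ continuous and positive on $(v_2,1/\sqrt2]$ for some $v_2\in[v_1,1/\sqrt3]$. Fix a small $\delta>0$, and take $\Lambda_0$ so large that $\Lambda_0g\ge20$ on $[v_2+\delta,1/\sqrt2]$. At late times $\xi>0.05$, and so $k/\xi<19$. Then $v'<-1/2$ whenever $v\ge v_2+\delta$. Hence $v$ enters the interval $[v_1,v_2+\delta]$ and stays there. By (\ref{y}), all limit values of $y$ lie in the range of $U$ on this interval.

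In particular, for a sharp barrier, $v_1=v_2=v_*$, {\em all these solutions approach}
\begin{equation}
v=v_*,\qquad R=[k(v_*)+c]\,v_*t \label{sonic}
\end{equation}
{\em at late times, with an error that vanishes as $\Lambda_0\to\infty$.} We call this sonic--scaling.

With the estimate (\ref{vstar}) we have $R\approx0.23t$ and $\rho_s/\rho\approx650G\mu$. Equation (\ref{fp}) then gives $\Gamma\approx3.8$, against a Hubble term of $0.2$. Friction domination therefore persists, as was argued in \cite{dd1}. Yet the density is close to the value $460G\mu$ that (\ref{fp}) gives without any friction.

Even if the flow did separate, (\ref{ps}) would not be restored. The pressure contrast in a subsonic wake is of order $v^2$, so (\ref{force}) gives $g=O(v^2)$. By (\ref{fp}), $\rho_s/\rho$ could then grow no faster than $\Lambda^{2/3}G\mu$.

\heading{6. The range of temperatures}

The sharp, empty cavity is an idealisation. Here we estimate when it is adequate, omitting coupling constants and numerical factors.

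A fluid description needs $\ell\ll r_s$, that is $T\ll J$. The viscous term in $\Gamma$ is small for $T\ll J_c$. The cavity is refilled by diffusion, including that of neutral particles, unless $\sqrt{\ell t}\ll r_s$. This requires $T\ll J^2/m_P$. Finally, a diffusive skin of thickness $d\sim(\ell r_s/v)^{1/2}$ may add a force of order $pd$. It contributes $\Gamma\sim\Lambda(T/Jv)^{1/2}$, which is small for $T\ll J_c^2/J$. For $J>J_c$ these conditions reduce to
\begin{equation}
T\ll\min\big(J^2/m_P,\ J_c^2/J\big). \label{range}
\end{equation}
All the corrections decrease as the universe cools, so (\ref{sonic}) is the appropriate asymptotic solution for a tightly coupled radiation plasma.

As an example take $\sqrt\mu=10^{14}$ GeV and $J=10^{13}$ GeV, for which $\Lambda\approx2\times10^3$. Then (\ref{range}) reads $T\ll10^5$ GeV, a limit which coupling constants will lower. Plasma--scaling predicts $v\approx0.02$ and $\rho_s/\rho\approx7\times10^4G\mu$. This density is seven times the bound (\ref{main}), and about a hundred times the sonic--scaling estimate. For grand unified strings $\Lambda$ is at most about $20$, and the two solutions are numerically similar.

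The argument has to be revisited whenever some species acquires a long mean free path, as the neutrinos do before they decouple. It does not apply at last scattering, when the photon mean free path exceeds $r_s$. We therefore make no claim about the microwave anisotropies and large scale structure discussed in \cite{dd2}.

\heading{7. Nucleosynthesis and baryogenesis}

In \cite{dd2} the fraction of space swept by magnetocylinders in a Hubble time was estimated as $J^2/\mu$, which can reach $10^{-2}$. From (\ref{rs}) and (\ref{sonic}) we find instead
\begin{equation}
\frac{2r_svt}{R^2}=\frac{8\sqrt G\,J}{(k+c)^2v_*}\approx30\sqrt G\,J .
\end{equation}
The conditions of Section 6 hold for our example at the onset of nucleosynthesis, where $T\sim1$ MeV and $\ell/t\sim10^{-17}$. The swept fraction is then about $3\times10^{-5}$. This strengthens the conclusion of \cite{dd2} that the magnetocylinders leave nucleosynthesis undisturbed.

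Effects that rely on a dense network are reduced. The ratio of $\xi^2$ in (\ref{sonic}) to that in (\ref{ps}) is about $\Lambda/20$. Loops form at a rate proportional to $v/R^4\propto\xi^{-3}$, which is therefore smaller by a factor $(\Lambda/20)^{3/2}$.

In the baryogenesis mechanism of Brandenberger and Riotto \cite{br}, each loop carries a baryon number proportional to $R^{1/2}$. For loops formed within the range (\ref{range}), baryon number is thus released more slowly than under plasma--scaling by a factor $(\Lambda/20)^{5/4}$. The two factors are about $10^3$ and $300$ in our example. The $100$ TeV strings considered in \cite{dd2} lie outside (\ref{range}) at the electroweak epoch, and we do not revise that case.

\heading{8. Conclusions}

We have replaced the estimated friction on a superconducting string in a collisional radiation plasma by a solution of the flow problem. The force is fixed by a single Fourier coefficient of the logarithm of the boundary pressure. For $v\le1/16$ and any current there is an exact ideal flow in which it vanishes, and at small $v$ this flow is linearly stable to irrotational perturbations.

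If the viscous flow stays attached, a strong current acts as a speed limit on the strings. In the one-scale model the late-time density is then below $10^4G\mu$ for every current. Plasma--scaling, in which the density grows in proportion to $J$, gives way to a sonic--scaling solution that is independent of $J$.

Two questions remain open. One is the attachment of the flow in a plasma of finite conductivity at very large Reynolds number. The other is the precise position of the barrier, which we have only estimated. Both could be settled by simulating a single straight string.

\end{document}
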